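# Interlayer exchange coupling in the M/N/M multilayer at arbitrary s-f coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interlayer exchange coupling (IEC) of two layers of quantum local moments across a non-magnetic metal is derived from the s-f model without a decoupling approximation or an expansion in the s-f coupling $j$. At positive temperature we prove a bound on the IEC that has the free-electron decay rate, is independent of $j$, and holds at every band occupation. For a free-electron-like spacer whose interfaces are in a single phase, we obtain the exact IEC at large thickness. Correlations enter only through the reflection amplitudes of one interface, so they change the amplitude and phase of the oscillation but not its period. At zero temperature and low carrier density we evaluate the IEC in closed form for every spin $S$ and every $j>0$. It equals the RKKY value divided by $(1+j/j_*)^2$, where $j_*$ contains a spin-flip term absent from one-electron theories.

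## I. Introduction

Magnetic layers separated by a metal prefer parallel or antiparallel alignment in turn as the metal is made thicker [1]. Bruno and Chappert related the periods to the Fermi surface of the spacer within the RKKY method [2], and Edwards et al. explained the effect by quantum confinement [3]. Stiles [4] and Bruno [5] expressed the IEC through spin-dependent reflection amplitudes. Their theory allows any exchange splitting, but treats the magnetic layers as static one-electron potentials. Related scattering formulas describe the interaction of defects in Fermi systems [6].

Quantum local moments also exchange spin with the electrons. Mathi Jaya, Valsakumar and Nolting [7] treated this with the modified RKKY method. They found numerically that correlations reduce the IEC, make it saturate with $j$ and can reverse its sign, while the periods hardly change. Schwieger and Nolting studied the effect of spin waves [8], and Stier and Nolting compared the energies of the two alignments directly [9]. These calculations rest on decoupling or spin-wave approximations. We know of no calculation with controlled errors for quantum spins at strong coupling.

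Here we give such a calculation. The main results are Eqs. (14), (15) and (18). Equation (15) has the form found in Refs. [4,5]; what is new is its validity for strongly correlated layers of infinite area. Ordinary perturbation theory in the transmission through the spacer does not establish this, because the perturbation grows with the area. We avoid that difficulty by cutting the spacer locally. We also use Slonczewski's torque method [10], Hastings' observation that fermionic correlations are short-ranged at any positive temperature [11], and the exact magnetic polaron state [12]. The model and the method are described in Secs. II and III, and the IEC is derived in Sec. IV.

## II. s-f model for the multilayer

The planes $z=0,\dots,D$ are periodic $L\times L$ square lattices. The planes $A$ ($z=0$) and $B$ ($z=D$) carry local spins $S$. With $\hbar$, $k_B$ and the interlayer hopping set to one,

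$$H=\sum_{kz\sigma}(2+\varepsilon_k-\mu)c^\dagger_{kz\sigma}c_{kz\sigma}-\sum_{kz\sigma}(c^\dagger_{kz\sigma}c_{k,z+1,\sigma}+{\rm h.c.})+V_A+V_B, \tag{1}$$

$$V_a=\sum_{x\in a}\Big[un_x+j\big(\tfrac S2n_x-{\bf S}_x\!\cdot{\bf s}_x\big)+h(S-{\bf e}_a\!\cdot{\bf S}_x)+Un_{x\uparrow}n_{x\downarrow}\Big]-I\sum_{\langle xy\rangle\subset a}{\bf S}_x\!\cdot{\bf S}_y. \tag{2}$$

Here $\varepsilon_k=2t(2-\cos k_x-\cos k_y)$ with $t>0$, ${\bf s}_x$ is the electron spin, and $0<\mu<4+8t$ is measured from the band bottom. The field $h$ pins the moments along unit vectors ${\bf e}_A,{\bf e}_B$, which differ by a rotation through $\theta$ about the $y$ axis. Apart from this field, the Hamiltonian of Ref. [7] is the case $t=1$, $u=-jS/2$, $U=I=0$.

Let $f(\theta)$ be the grand potential per unit area. The IEC is

$$J_D=\lim_{L\to\infty}[f(\pi)-f(0)].$$

All estimates below are uniform for large $L$, and $\int_k$ denotes the average over the two-dimensional zone.

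We use the Green function $G_{il}(\omega)=-\int_0^\beta d\tau\,e^{i\omega\tau}\langle c_i(\tau)c_l^\dagger\rangle$, where $\omega$ is an odd multiple of $\pi T$ and $\beta=1/T$. Products of operators at imaginary times are always time ordered.

By Wick's theorem the spacer can be traced out exactly. It leaves a term $\iint c_i^\dagger(\tau)\Delta_{il}(\tau-\tau')c_l(\tau')$ in the action of the magnetic planes. Here $\Delta_{il}(\omega)$ is the resolvent of the isolated spacer between the sites adjacent to $i$ and $l$.

Define $\lambda=e^{ik_z}$, $|\lambda|<1$, by $\lambda+\lambda^{-1}=2+\varepsilon_k-\mu-i\omega$. The spacer resolvent between planes $1$ and $z$, and its value $\Delta$ at $z=D-1$, are

$$-\frac{\lambda^z-\lambda^{2D-z}}{1-\lambda^{2D}},\qquad \Delta(k,\omega)=\frac{(\lambda-\lambda^{-1})\lambda^D}{1-\lambda^{2D}}=-\frac{\sin k_z}{\sin k_zD}. \tag{3}$$

We write $\Delta(x,\omega)$ for the lateral Fourier transform of $\Delta(k,\omega)$.

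Rotate all spins of plane $B$ back through $\theta$. The angle then occurs only in the interplane part of the action, as a factor $e^{\pm\theta Y}$ with $Y=-i\sigma_y/2$. Differentiation gives the exact torque

$$\partial_\theta f=T\sum_\omega\int_k\Delta\;{\rm tr}\,Y\,(G^{BA}-G^{AB}), \tag{4}$$

where the trace is over spin. The terms at $\pm\omega$ are complex conjugates.

## III. Operator Green function method

In this section $0<T\le1$ and $D\ge\max(\beta,6)$. The symbol $P$ stands for a factor $CD^p$. The positive constants $C,c,p$ may change from line to line. They depend only on $t$, $\mu$ and $|I|S(S+1)$, and not on $j,u,U,h$ or $T$.

### A. Estimates for the spacer

For $\omega>0$ put $k_z=a+i\chi$, so that

$$\omega=2\sin a\sinh\chi,\qquad 2+\varepsilon_k-\mu=2\cos a\cosh\chi.$$

Since $\chi$ increases with $|2+\varepsilon_k-\mu|$, it is smallest at a value of $k$ independent of $\omega$. There $|\cos a|\cosh\chi\le1$, which gives

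$$\frac{d\sinh\chi}{d\omega}=\frac{\sin a\cosh^2\chi}{2(\sin^2a+\sinh^2\chi)}\ge\frac14.$$

Let $\kappa_n$ be this minimum at $\omega=(2n+1)\pi T$, and put $\kappa=\kappa_0$ and $\eta=e^{-\kappa D}$. Then $cT\le\kappa\le C$ and $e^{\kappa_n}\ge e^\kappa+n\pi T/2$. Hence

$$\sum_{n\ge1}e^{-\kappa_n(D-2)}\le P\eta\,e^{-cTD}. \tag{5}$$

In two dimensions, the sum of the moduli of the Fourier coefficients of a function is bounded by its $C^2$ norm. Each $k$ derivative of (3) costs at most a factor $P$, because $|\lambda-\lambda^{-1}|\ge|\omega|$ and $1-|\lambda|^{2D}\ge c$. The moduli of the spacer resolvent from plane $1$ to plane $z$ therefore have a lateral sum of at most $Pe^{-\kappa_nz}$.

We also use the Combes–Thomas bound [13]. The spacer resolvent, with or without some bonds removed, is at most

$$2|\omega|^{-1}e^{-cTd} \tag{6}$$

between sites at distance $d$ along the remaining bonds.

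### B. Locality

For $|\omega|\ge\pi T$ define

$$R_\omega X=\mp i\int_0^\infty ds\;e^{-|\omega|s}\,e^{\pm iHs}Xe^{\mp iHs}, \tag{7}$$

with the upper signs for $\omega>0$. Then $i\omega R_\omega X+[H,R_\omega X]=X$.

Let $[\,\cdot\,,\cdot\,\}$ denote the anticommutator for two odd operators and the commutator otherwise. If $X$ and $Z$ have definite fermion parity and their supports are at distance $d>0$, the Lieb–Robinson bound [14] states that

$$\|[e^{iHs}Xe^{-iHs},Z\}\|\le C\,|{\rm supp}X|\,\|X\|\,\|Z\|\,e^{C|s|-d}.$$

On-site terms do not enter $C$, since the interaction picture removes them.

Split the integral (7) at $s=c\rho$. For supports of size at most $P$, restricting $H$ to distance $\rho$ from the support of $X$ then changes $R_\omega X$ by at most $P\|X\|e^{-cT\rho}$. We call this property locality.

Let $\omega\neq0$ be a Matsubara frequency with the statistics of $X$. Then

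$$\int_0^\beta\! d\tau\,e^{i\omega\tau}\langle X(\tau)Z_1(\tau_1)\cdots Z_n(\tau_n)\rangle=-\sum_l(\pm)\,e^{i\omega\tau_l}\langle Z_1(\tau_1)\cdots[R_\omega X,Z_l\}(\tau_l)\cdots\rangle, \tag{8}$$

where the sign comes from moving $X$ next to $Z_l$. To see this, replace $X$ by $R_\omega X$ in the integrand. The resulting function of $\tau$ is periodic, its derivative is the original integrand, and its jumps are the terms of the sum.

Thus $G$ is the expectation value of the first of the following operators, each of which is a matrix in spin:

$$\hat G_{xy}=\{R_\omega c_x,c_y^\dagger\},\qquad \hat F_{xy}=\{R_\omega c_x,c_y\},\qquad \check F_{xy}=\{c_x^\dagger,R_{-\omega}c_y^\dagger\}. \tag{9}$$

Their norms are at most $C\beta e^{-cT|x-y|}$.

For even operators we use the Duhamel product $(X;Z)=T\int_0^\beta d\tau\langle X(\tau)Z\rangle$. It is symmetric and satisfies $(1;Z)=\langle Z\rangle$ and

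$$|(X;Z)|^2\le\tfrac14\langle\{X,X^\dagger\}\rangle\langle\{Z,Z^\dagger\}\rangle. \tag{10}$$

### C. Green function across the spacer

Put $\ell=D^3$ and let $|x'|\le\ell$. We shall show that $|G^{AB}_{0x'}|\le P\eta$ at all frequencies, and that for $\omega=\pm\pi T$

$$G^{AB}_{0x'}=\sum_{yy'}\Big[\Delta(y-y',\omega)(\hat G^A_{0y};\hat G^B_{y'x'})+\Delta(y-y',-\omega)(\hat F^A_{0y};\check F^B_{y'x'})\Big]+O(P\eta e^{-cTD}). \tag{11}$$

Remove the bonds between planes $\lfloor D/2\rfloor$ and $\lfloor D/2\rfloor+1$ within lateral distance $2\ell$ of the origin. A prime on an average or on $\Delta_{il}$ refers to this cut system. Let $\mathcal K=\iint c_i^\dagger(\Delta_{il}-\Delta'_{il})c_l$, and let $\|\mathcal K\|$ be the sum and integral of the moduli of its coefficients.

If $\mathsf r,\mathsf r'$ are the two spacer resolvents and $w$ is the removed hopping, then

$$\mathsf r-\mathsf r'=\mathsf r\,(w-w\mathsf r'w)\,\mathsf r.$$

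The middle factor acts on $O(\ell^2)$ sites and has norm at most $1+\beta$. Each outer factor crosses half of the spacer. Section III A therefore gives $\|\mathcal K\|\le P\eta$, and the frequencies $|\omega|>\pi T$ contribute at most $P\eta e^{-cTD}$. These bounds do not grow with $L$.

For any product $X$ of operators of the magnetic planes,

$$\langle X\rangle=\frac{\langle Xe^{-\mathcal K}\rangle'}{\langle e^{-\mathcal K}\rangle'}=\langle X\rangle'(1+\langle\mathcal K\rangle')-\langle X\mathcal K\rangle'+O(\|\mathcal K\|^2). \tag{12}$$

The error estimate follows from Hölder's inequality, which bounds every time-ordered average by the product of the operator norms. We may assume $P\eta\le\frac12$, since otherwise the claims hold trivially with a larger $P$.

Take $X=c_{A0}(\tau)c^\dagger_{Bx'}(\tau')$ and Fourier transform both times. Suppose that one of these two fermions is at distance at least $\ell$, in the cut lattice, from every other operator in an average. By (8) and locality the average is then $O(Pe^{-cD^2})$, which is negligible. This disposes of:

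- the term containing $\langle X\rangle'$;
- the $AA$ part of $\mathcal K$, for which $c^\dagger_{Bx'}$ is isolated;
- the $BB$ part, for which $c_{A0}$ is isolated;
- the interplane terms whose site $y$ in $A$ has $|y|>\ell$, for which $c_{A0}$ is again isolated.

For $|y|\le\ell$ the interplane part of $\Delta'$ is negligible by (6).

Up to an error $P\eta e^{-cTD}$, we may thus replace $\mathcal K$ by the interplane part $\mathcal K_0$ of the uncut action, restricted to $|y|\le\ell$ and to frequencies $\omega'=\pm\pi T$. Since $\|\mathcal K_0\|\le P\eta$, the first claim follows. A second use of (12) replaces $\langle X\mathcal K_0\rangle'$ by $\langle X\mathcal K_0\rangle$ at a cost $P\eta^2$.

The $c_A^\dagger c_B$ part of $\mathcal K_0$ now contributes to $G^{AB}_{0x'}$ the amount

$$T^2\sum_{\omega'yy'}\Delta(y-y',\omega')\int d\tau\,d\tau'ds\,ds'\,e^{i\omega(\tau-\tau')-i\omega'(s-s')}\langle c_{A0}(\tau)c^\dagger_{Ay}(s)c_{By'}(s')c^\dagger_{Bx'}(\tau')\rangle.$$

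Integrate over $\tau$ and $s'$ with (8). Brackets between operators near different planes are $O(Pe^{-cTD})$ by locality. What remains is

$$\sum_{\omega'yy'}\Delta(y-y',\omega')\;T\!\int_0^\beta ds\,e^{i(\omega-\omega')s}\langle\hat G^A_{0y}(s)\,\hat G^B_{y'x'}\rangle,$$

with $\hat G^A$ taken at $\omega$ and $\hat G^B$ at $\omega'$.

For $\omega'\ne\omega$, a further use of (8) shows that the integral is $O(Pe^{-cTD})$. The term $\omega'=\omega$ is the first term of (11). The $c_B^\dagger c_A$ part is treated in the same way, by integrating over $\tau$ and $\tau'$. There $\omega'=-\omega$ survives and gives the second term. Finally, the decay of the operators (9) allows us to drop the restriction on $y$. This proves (11), and the same argument applies to $G^{BA}$.

## IV. Interlayer exchange coupling

### A. Arbitrary band occupation

Write (4) in real space. Separations $|x'|>\ell$ are negligible by (6) and $|G|\le1/|\omega|$. The frequencies $|\omega|>\pi T$ are controlled by (5) and $|G^{AB}|\le P\eta$. Inserting (11) and using translation invariance gives

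$$\partial_\theta f=2T\,{\rm Re}\sum_{x'yy'}\Delta(x')\Delta(y-y')\,{\rm tr}\,(\hat G^A_{0y};[Y,\hat G^B_{y'x'}])+\mathcal A+O(P\eta^2e^{-cTD}), \tag{13}$$

with everything evaluated at $\omega=\pi T$. The pair term $\mathcal A$ consists of two sums of the same kind, with weights $\Delta(x')\overline{\Delta(y-y')}$ and with $\hat F$ on one plane and $\check F$ on the other.

Since $\sum_x|\Delta(x)|\le P\eta$, integration over $\theta$ gives our first result.

**Result 1.** For $0<T\le1$, $D\ge\max(\beta,6)$ and every band occupation,

$$|J_D|\le CD^p\,e^{-2\kappa D}, \tag{14}$$

where $C$ and $p$ do not depend on $j,u,U,h$ or $T$.

### B. The oscillation at large thickness

Now let $0<\mu<2$. The Fermi velocity normal to the layers is then largest at $k=0$, as it is for free electrons. Let $K$ be the value of $k_z$ at this point:

$$2-2\cos K=\mu+i\pi T,\qquad {\rm Im}\,K=\kappa.$$

Consider one magnetic plane attached to a semi-infinite spacer. By a *phase* of this interface we mean an equilibrium (KMS) state that is invariant and ergodic under lateral translations.

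**Result 2.** Fix $0<\mu<2$, $0<T\le1$ and any $j,S,u,U,I,h$. Suppose that the interface has a single phase. Let $g_\sigma$ be the exact Green function of its magnetic plane at $k=0$, $\omega=\pi T$, and put $r_\sigma=2ig_\sigma\sin K-1$. Then, as $D\to\infty$,

$$J_D=-\frac{T}{2\pi tD}\,{\rm Im}\Big[(r_\uparrow-r_\downarrow)^2\sin K\;e^{2iKD}\Big]+o\Big(\frac{e^{-2\kappa D}}{D}\Big). \tag{15}$$

We derive a more general estimate that needs no assumption on the phases. Let $g_\uparrow,g_\downarrow$ be any two numbers, and let $J_D^{\rm as}$ be the first term of (15) formed with them. Put $\Gamma_x=\sum_y\hat G_{xy}$.

For a phase $\varphi$, let $\delta_\varphi$ be the largest modulus of an entry of the three matrices

$$\varphi(\Gamma_0)-{\rm diag}(g_\uparrow,g_\downarrow),\qquad \sum_y\varphi(\hat F_{0y}),\qquad \sum_y\varphi(\check F_{0y}).$$

Near either plane, every local limit of our Gibbs states as $L,D\to\infty$ is an invariant KMS state of the interface, and hence a mixture of phases [15]. Let $\delta^2$ be the supremum, over these limits, of the mean of $\delta_\varphi^2$. With $N_D=\int_k|\Delta|^2$ and a numerical constant $C_0$, we claim that

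$$\limsup_{D\to\infty}\frac{|J_D-J_D^{\rm as}|}{TN_D}\le C_0\,\delta\,\big(\delta+\max_\sigma|g_\sigma|\big). \tag{16}$$

The modulus of $\lambda$ has its only maximum at $k=0$. Near that point $k_z=K-tk^2/(2\sin K)+O(k^4)$, and ${\rm Re}(i/\sin K)>0$ because $\mu<2$. Laplace's method gives $N_D\asymp e^{-2\kappa D}/D$ and

$$\sum_x\Delta(x)^2=\int_k\Delta^2=(2i\sin K)^2\,\frac{\sin K\,e^{2iKD}}{4\pi itD}\,[1+O(D^{-1})]. \tag{17}$$

It also gives $\sum_x|\Delta(x+y)-\Delta(x)|^2=\int_k|\Delta|^2|e^{iky}-1|^2=o(N_D)$ for fixed $y$. By the Schwarz inequality, a fixed shift of either $\Delta$ in (13) therefore costs $o(N_D)$.

The sums over $y$ and $x'-y'$ in (13) converge exponentially, uniformly in $D$. The main sum thus equals

$$\sum_x\Delta(x)^2\,{\rm tr}\,(\Gamma_0^A;[Y,\Gamma_x^B])+o(N_D).$$

For the same reason, and by translation invariance, each $\Gamma$ may be replaced by its average over a fixed $m\times m$ square.

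Take any sequence of thicknesses and angles with $D\to\infty$, choosing $L$ so large that finite-size errors are $o(N_D)$. Pass to a subsequence on which the states near both planes converge. By locality, $\Gamma$ converges in norm to the corresponding operator of the interface.

Next let $m\to\infty$. In each phase the averaged $\Gamma$ tends in mean square to its expectation value. Its root-mean-square distance from ${\rm diag}(g_\uparrow,g_\downarrow)$, in the local spin frame, is therefore at most $\delta$ in the limit.

By (10) we may replace both $\Gamma$'s by these constant matrices, with the error allowed in (16). The same steps bound $\mathcal A$ by a multiple of $TN_D\delta^2$. The trace becomes

$$\partial_\theta\big[\tfrac12(g_\uparrow-g_\downarrow)^2\cos\theta\big].$$

Since the angles were arbitrary, the estimate is uniform in $\theta$. Integrating over $\theta$ and using (17) proves (16).

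A single phase is invariant under charge gauge transformations and under spin rotations about ${\bf e}_a$. Its pair averages vanish and its Green function is diagonal in spin. Hence $\delta=0$, and (15) follows.

### C. Low carrier density

We now take $U=I=0$ and fix $t$, $S$, $j>0$, $h>0$ and $u>-1$. The last condition excludes one-electron surface states. The small parameter is the Fermi wave number $q=\sqrt\mu$. Define

$$\frac1{j_*}=\frac S{1+u}+\frac\gamma2,\qquad \gamma=\int_k\frac1{u+\Lambda_k},$$

where $\Lambda_k>1$ solves $\Lambda_k+\Lambda_k^{-1}=2+\varepsilon_k+h-\mu$.

**Result 3.** Let $q\to0$, with $qD$ in a compact subset of $(0,\infty)$ that contains no multiple of $\pi$. Put $k_n=\pi n/D$. At $T=0$,

$$J_D=\frac{j^2S^2}{(1+u)^4(1+j/j_*)^2}\;\frac1{2\pi tD^2}\sum_{0<k_n<q}k_n^2\,(5k_n^2-3q^2)+O(q^{6.3}). \tag{18}$$

The explicit term scales as $q^6$. In the derivation, constants may depend on the fixed parameters, and $\lesssim$ means an inequality up to such constants and powers of $\ln(1/q)$.

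**Density near the planes.** Let $T\le q^2$, and let $f_D^0$ be the grand potential of the isolated spacer. Its subbands start at $E_n=2-2\cos k_n$. Bounding the Fermi function by $e^{(\mu-E)/q^2}$ shows that subband $n$ holds at most $Cq^2e^{-cn^2/(qD)^2}$ electrons per unit area.

Adding a monolayer lowers $E_n$ by at most $Cn^2/D^3$, and adds one subband whose occupation is exponentially small. Summing over $n$ gives, for all $D\ge2$,

$$0\le f_D^0-f_{D+1}^0\le Cq^5.$$

A trial state with empty, fully polarized magnetic planes gives $f\le f_D^0$.

For a lower bound, drop the $j$ term in (2), which is non-negative. The energy of motion along $z$ is then

$$\sum_z|\psi_{z+1}-\psi_z|^2+(1+u)(|\psi_0|^2+|\psi_D|^2). \tag{19}$$

Let the operator $W\ge0$ consist of half of the pinning energy, half of the two end terms of (19), and half of the $d$ bond terms nearest to each plane. Choose an integer $m_0\ge2/(1+u)$.

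In the form that remains after subtracting $W$, replace each halved bond by two unit bonds. Replace each end term by $m_0$ unit bonds ending at $\psi=0$. Linear interpolation of $\psi$ on the new sites does not raise the energy or lower the norm. By the min–max principle, the levels lie above those of a free spacer with $D$ replaced by $D+2d+2m_0$.

The spins in the field $h/2$ contribute only $O(e^{-\beta h/2})$. The Peierls–Bogoliubov inequality now gives

$$|f-f_D^0|\le Cq^5,\qquad \langle W\rangle/L^2\le C(1+d)q^5. \tag{20}$$

The density of spin deviations is therefore $O(q^5)$. Write $\psi_z$ as $\psi_0$ plus a sum of differences, and take $d=z$. The Schwarz inequality then bounds the electron density at distance $z$ from a plane by $C(1+z)^2q^5$.

**Dressed electrons.** Let $|0\rangle$ be the empty, fully polarized state, and quantize spins along ${\bf e}_a$ near plane $a$. Let $\xi_0$ be the one-electron Hamiltonian of the interface at $j=0$. For a site $x$ of the magnetic plane, $\langle x|(\xi_0+h)^{-1}|x\rangle=\gamma$. Following the polaron solution [12], put

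$$b_{x\uparrow}=0,\qquad b^\dagger_{x\downarrow}=S_x^-\sum_i\phi_ic^\dagger_{i\uparrow},\qquad \phi=\frac{j/2}{1+j\gamma/2}\,(\xi_0+h)^{-1}|x\rangle.$$

Since $\xi_0+h\ge h/2$ for small $q$, the function $\phi$ decays exponentially. We truncate it at distance $D/2$, at a cost $O(e^{-cD})$.

Apply $H$ to $(c^\dagger_{x\downarrow}+b^\dagger_{x\downarrow})|0\rangle$. The component with one spin deviation has the wave function

$$(\xi_0+h)\phi+\tfrac j2(\phi_x-1)|x\rangle=0.$$

In the remaining component, the minority electron feels the extra potential

$$M=jS(1-\phi_x)=\frac{jS}{1+j\gamma/2}. \tag{21}$$

Let $\xi$ be the one-electron Hamiltonian of the multilayer with potentials $u_\uparrow=u$ and $u_\downarrow=u+M$ on the magnetic planes. Set $b=0$ in the spacer and define $Q$ by

$$[c+b,H]=\xi c+Q. \tag{22}$$

The operators $Q_x$ vanish in the spacer. On the planes they are odd and exponentially localized, with $Q_x|0\rangle=0$ and $Q_x^\dagger|0\rangle=O(e^{-cD})$.

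For operators of lateral momentum $k$, introduce the scalar product $(X|Z)=\langle\{X,Z^\dagger\}\rangle$. With respect to it, $R_\omega$ has norm at most $1/|\omega|$ and adjoint $R_{-\omega}$.

The operator $\sum_xe^{ikx}\{Q_x,Q_0^\dagger\}$ is exponentially localized. Both it and its adjoint annihilate $|0\rangle$, up to $O(e^{-cD})$. Truncate it at radius $C\ln(1/q)$, and let $\Pi$ project on the empty polarized state of that ball. Then (20) gives

$$(Q|Q)\le C\nu,\qquad \nu\equiv\langle1-\Pi\rangle+q^5\lesssim q^5. \tag{23}$$

Also $|(b|c)|\le C|\langle S^+\rangle|\le C\sqrt\nu$.

**Green function.** Put $\mathcal G=(i\omega-\xi)^{-1}$ and $Q_\omega=Q-i\omega b$. Equation (22) implies

$$R_\omega c=\mathcal G\,(c+b+R_\omega Q_\omega).$$

Use this in $G=(R_\omega c|c)$, and again in $(R_\omega Q_\omega|c)=(Q_\omega|R_{-\omega}c)$. We obtain the exact identity

$$G-\mathcal G=\mathcal G\,(b|c)+\mathcal G\,(Q_\omega|c+b)\,\mathcal G+\mathcal G\,(R_\omega Q_\omega|Q_{-\omega})\,\mathcal G. \tag{24}$$

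For $D\asymp1/q$, consider an entry of $\mathcal G$ between a magnetic plane and a site at distance $z$ from the nearer plane. It is at most $C(1+z)(1+q^3/|\omega|)$, for the following two reasons.

- For subbands starting at $E\ge2q^2$, the energy denominator is at least $E/2$. Their total contribution is $O(1+z)$, because $|\psi_z|^2$ is at most $C(1+z)$ times the form (19).
- The other subbands are $O(1)$ in number. Their wave functions are sinusoids with slopes $O(q^{3/2})$. The boundary equation $(1+u_\sigma-E)\psi_0=\psi_1-\psi_0$ then gives $|\psi_z|\le C(1+z)q^{3/2}$.

The entries of $(Q_\omega|c+b)$ are $O(\sqrt\nu+|\omega|)$ by (23). They are also $O((1+|\omega|)e^{-cz})$ by localization. On the magnetic planes, (24) therefore gives

$$|G-\mathcal G|\lesssim\Big(1+\frac{q^3}{|\omega|}\Big)^2\Big(\frac\nu{|\omega|}+|\omega|\Big). \tag{25}$$

In the region $|\omega|+\varepsilon_k\le Cq^2$, Eq. (3) shows that $\Delta$ is $O(q)$ plus finitely many simple poles with residues $O(q^3)$. Outside it, $\Delta$ decays exponentially in $D\sqrt{|\omega|+\varepsilon_k}$, and the region $|\omega|+\varepsilon_k>1$ contributes only $O(e^{-cD})$. Thus

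$$\int_k|\Delta|\lesssim q^3e^{-c\sqrt{|\omega|}/q}\qquad(q^4\le|\omega|\le1).$$

Equation (4) also holds for the free model $\xi$, whose IEC we call $J_D^\xi$. Inserting (25) gives, for $q^4\le T\le q^2$,

$$|J_D(T)-J_D^\xi(T)|\lesssim q^7+q^{14}/T^2. \tag{26}$$

**Zero temperature.** Put $T_1=q^{5/2}$. The isolated spacer has $O(1)$ occupied subbands, so $f_D^0(0)-f_D^0(T_1)=O(T_1^2)$. By (20), $f(0)-f(T_1)=O(q^5)$, where the arguments now denote temperature. Since $f$ is concave and non-increasing in $T$,

$$0\le f(0)-f(T)\le CTq^{5/2}\qquad(T\le T_1).$$

The same holds for the model $\xi$. Choosing $T=q^{23/6}$ in (26) yields $|J_D-J_D^\xi|\lesssim q^{19/3}$ at zero temperature.

It remains to evaluate $J_D^\xi$. For a wave $\sin(k_zz+\vartheta_\sigma)$, the boundary equation gives

$$\vartheta_\sigma=k_za_\sigma+O(k_z^3),\qquad a_\sigma=\frac1{1+u_\sigma}.$$

For collinear alignments, the occupied levels thus obey $k_z(D+a_\sigma+a_{\sigma'})=\pi n+O(q^3)$. Each spin direction has the energy $e(D+a_\sigma+a_{\sigma'})+O(q^7)$, where

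$$e(D)=-\frac1{8\pi t}\sum_{0<k_n<q}(q^2-k_n^2)^2,$$

apart from smooth lattice corrections smaller by a factor $q^2$. Hence

$$J_D^\xi=2e(D+a_\uparrow+a_\downarrow)-e(D+2a_\uparrow)-e(D+2a_\downarrow)+O(q^7)=-(a_\uparrow-a_\downarrow)^2e''(D)+O(q^7).$$

Differentiation gives $-e''(D)=(2\pi tD^2)^{-1}\sum k_n^2(5k_n^2-3q^2)$. By (21),

$$a_\uparrow-a_\downarrow=\frac{jS}{(1+u)^2(1+j/j_*)}.$$

This proves (18).

**Large thickness.** The same estimates apply to (16), without any assumption on the phases. Fix $T/q^2\in(0,1]$ and choose

$$g_\sigma=-\frac1{e^{-iK}+u_\sigma}. \tag{27}$$

Identity (24) holds in every phase $\varphi$ of the interface, with the bounded entries $\mathcal G_{z0}=e^{iKz}g_\sigma$ at $k=0$. The pair averages obey the corresponding identity without the free term, since $R_{\omega}c^\dagger=-(R_\omega c)^\dagger$ and $\{c+b,c\}=0$.

It follows that $\delta_\varphi\lesssim\nu_\varphi/T+T$, where $\nu_\varphi$ is the value of $\nu$ in that phase. The $\nu_\varphi$ are bounded, and their mean is $\lesssim q^5$ because (20) holds for all $D$. Hence $\delta^2\lesssim q$.

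The ratio $N_D/|\int_k\Delta^2|$ has a limit as $D\to\infty$ that stays bounded as $q\to0$. Therefore (15), with the explicit values (27), holds at all sufficiently large $D$ to within a fraction $O(q^{0.4})$ of its envelope. Its amplitude is non-zero for every $S$ and every $j>0$.

## V. Discussion of results

**Period and range.** The wave number $2\,{\rm Re}K$ and the decay rate $2\kappa$ in (15) belong to the spacer alone. In this regime, the near equality of the correlated and uncorrelated periods seen in Ref. [7] becomes exact. The non-zero amplitude found in Sec. IV C shows that the decay rate in (14) cannot be improved in general.

**Magnitude.** The amplitude in (15) has a ceiling independent of all interactions. The free equation of motion in the spacer gives $(R_\omega c_0|c_z)=e^{iKz}g_\sigma$. By Bessel's inequality,

$$-{\rm Im}\,g_\sigma=\pi T\,(R_\omega c_0|R_\omega c_0)\ge\frac{\pi T|g_\sigma|^2}{1-e^{-2\kappa}}.$$

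Both $g_\sigma$ therefore lie in one disc, and

$$|r_\uparrow-r_\downarrow|\le\frac{2|\sin K|\,(1-e^{-2\kappa})}{\pi T}.$$

The right side tends to 2 as $T\to0$, which is the limit set by unitarity for free electrons.

**Saturation.** At fixed $u$, the term of order $j^2$ in (18) is the conventional RKKY result. To leading order in the density we therefore have

$$J_D=\frac{J_D^{\rm RKKY}}{(1+j/j_*)^2}.$$

This gives the whole crossover from quadratic growth to saturation. The one-electron theory with the bare splitting $jS$ omits the term $\gamma/2$ in $1/j_*$, which describes virtual spin flips. At strong coupling the true IEC is smaller than that prediction by the factor $[1+(1+u)\gamma/2S]^{-2}$. The discrepancy is present for every finite spin.

**Sign.** In (15), correlations shift the oscillation through the phase of $(r_\uparrow-r_\downarrow)^2$. An overall reversal of the kind reported in Ref. [7] corresponds to a shift by $\pi$. The leading low-density term (18) has no such reversal, since its sign is fixed by $qD$ for all $j>0$.

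**Scope.** Only the bound (14) is proved at all band occupations. The condition $\mu<2$ in (15) covers occupations approaching half filling when $t$ is small. For $t=1$ it covers only up to roughly 0.1 electrons per site, which is below the values 0.2 and 0.8 used in Ref. [7]. At $T=0$ we have treated only low densities with a non-zero pinning field. None of our results decides the sign of the coupling across a single spacer monolayer.

## VI. Conclusions

We have derived the IEC of the quantum s-f multilayer with controlled errors and no restriction on the strength of the s-f coupling. At positive temperature its thermal decay obeys a free-electron bound at every band occupation. For free-electron-like spacers with single-phase interfaces, the reflection formula remains asymptotically exact when it is evaluated with the correlated interface Green function. At low density that Green function is given by the magnetic polaron, and the zero-temperature IEC follows in closed form from weak coupling to saturation. The zero-temperature problem at metallic densities remains open.

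## References

[1] S. S. P. Parkin, N. More and K. P. Roche, Phys. Rev. Lett. **64**, 2304 (1990).

[2] P. Bruno and C. Chappert, Phys. Rev. Lett. **67**, 1602 (1991).

[3] D. M. Edwards, J. Mathon, R. B. Muniz and M. S. Phan, Phys. Rev. Lett. **67**, 493 (1991).

[4] M. D. Stiles, Phys. Rev. B **48**, 7238 (1993).

[5] P. Bruno, Phys. Rev. B **52**, 411 (1995); Eur. Phys. J. B **11**, 83 (1999).

[6] A. Recati, J. N. Fuchs, C. S. Peça and W. Zwerger, arXiv:cond-mat/0505420; Q.-D. Jiang, arXiv:2009.08095.

[7] S. Mathi Jaya, M. C. Valsakumar and W. Nolting, arXiv:cond-mat/0111132.

[8] S. Schwieger and W. Nolting, arXiv:cond-mat/0404700.

[9] M. Stier and W. Nolting, arXiv:1109.0830.

[10] J. C. Slonczewski, Phys. Rev. B **39**, 6995 (1989).

[11] M. B. Hastings, Phys. Rev. Lett. **93**, 126402 (2004).

[12] B. S. Shastry and D. C. Mattis, Phys. Rev. B **24**, 5340 (1981).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

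[14] B. Nachtergaele, R. Sims and A. Young, arXiv:1705.08553, Theorem 3.1 and the remarks after its proof.

[15] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, 2nd ed. (Springer), Secs. 4.3 and 5.3.
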